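\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\G}{\mathcal{G}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\src}{\operatorname{s}}
\newcommand{\trg}{\operatorname{t}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\DAna}{\mathbf{DGpoid}_{\mathrm{ana}}}
\newcommand{\LAna}{\mathbf{LieGpoid}_{\mathrm{ana}}}
\newcommand{\ana}[5]{#1\xleftarrow{\,#2\,}#3\xrightarrow{\,#4\,}#5}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

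\subjclass[2020]{Primary 22A22; Secondary 58H05}
\keywords{diffeology, Lie groupoid, anafunctor, bibundle, Morita equivalence}

\begin{document}

\title{Lie Groupoids among Diffeological Groupoids via Local Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Watts's theorem that the anafunctor bicategory of Lie
groupoids is an essentially full sub-bicategory of that of diffeological
groupoids, and of its consequence that diffeological and Lie Morita equivalence
agree on Lie groupoids. The proof rests on the fact that a subduction onto a
manifold has local sections. Restricting an anafunctor to these sections makes
it Lie, and translating them by arrows gives charts on a principal bibundle.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Many groupoids in geometry are smooth without being Lie. Examples arise from
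the constraints of general relativity \cite{BFW}, from singular foliations
\cite{GZ}, and from loop stacks \cite{RV}. Diffeology puts them in one category
with Lie groupoids, at the price of replacing surjective submersions by the
larger class of subductions. One then needs to know that this replacement
creates no new morphisms or equivalences between Lie groupoids.

Van der Schaaf developed diffeological Morita equivalence using bibundles, and
asked whether it reduces to the usual notion for Lie groupoids
\cite[Question 7.6]{vdS}. Watts showed that it does. His main theorem is that
Lie groupoids and Lie anafunctors form an essentially full sub-bicategory of
diffeological groupoids and anafunctors, also under Hausdorff or
second-countability conditions \cite[Theorem 5.9]{Wat}. He deduces that Morita
equivalences between Lie groupoids can be taken to be Lie, in the language of
both anafunctors and bibundles \cite[Corollaries 5.10 and 6.9]{Wat}. His proof
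studies how local subductions behave under weak equivalences, and builds a new
anafunctor from the nebula of a generating family. To reach bibundles, he shows
that they form a localisation, using Pronk's comparison theorem.

Here we prove all three results from the definitions, using two short lemmas.
The first says that whether an anafunctor between Lie groupoids is Lie can be
read off from its objects. The main theorem then follows by restricting the
given anafunctor to local sections of its left leg. The second says that a
diffeological principal bundle over a manifold, with Lie structure groupoid, is
a Lie principal bundle. This answers van der Schaaf's question at once, and it
also replaces the analysis of weak equivalences. Local subductions, nebulae,
the three-for-two property and the comparison of bicategories are not needed.
(The equivalence of the anafunctor and bibundle bicategories
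\cite[Theorem 6.8]{Wat} is a separate result, which we neither use nor
reprove.)

The ingredients have precedents. Choosing local lifts over a countable cover is
the starting point of \cite[Proposition 5.8]{Wat}. It is an instance of the
refinement of covers studied by Roberts \cite{Ro12} and, for the inclusion of
manifolds into diffeological spaces, by Waldorf \cite{Wal24}. The first lemma
is a form of the classical fact that Lie groupoids pull back along surjective
submersions \cite[Subsection 1.4]{MM05}. The second uses the usual
trivialisation of a principal groupoid bundle by a section
\cite[Section 5.7]{MM03}, and for Lie groups it is due to Waldorf
\cite[Theorem 3.1.7]{Wal12}. Our contribution is to show that these elementary
facts suffice.

Sections \ref{s:prelim} and \ref{s:ana} fix notation. The main theorem is
proved in Section \ref{s:lie}. Section \ref{s:bibundles} treats bibundles, and
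does not depend on the main theorem. Section \ref{s:apps} treats Morita
equivalence via anafunctors, and ends with a counterexample to an auxiliary
assertion of \cite{Wat}. For background, see \cite{IZ} on diffeology and
\cite{MM03} on Lie groupoids.

\section{Preliminaries}\label{s:prelim}

Manifolds are smooth and finite-dimensional. We call a manifold
\textbf{standard} if it is Hausdorff and second-countable, and we assume
neither property unless we say so. For smooth maps $f\colon X\to Z$ and
$g\colon Y\to Z$ of diffeological spaces, $X\times_{f,g}Y$ is the fibre
product, with the subset diffeology from $X\times Y$. A \textbf{subduction} is
a smooth map against which every plot of the codomain lifts locally. We use
three basic facts.

\begin{enumerate}
\item[(F1)] A map between manifolds is diffeologically smooth if and only if it
is smooth in the usual sense. In particular, a diffeology comes from at most
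one manifold structure.
\item[(F2)] If $f\colon X\to Z$ is a smooth map of manifolds and
$g\colon Y\to Z$ is a submersion of manifolds, then $X\times_{f,g}Y$ is an
embedded submanifold of $X\times Y$, and its manifold diffeology is the fibre
product diffeology. The projection to $X$ is a submersion, and is surjective if
$g$ is.
\item[(F3)] A smooth map from a diffeological space to a manifold $B$ is a
subduction if and only if it has a smooth section near each point of $B$. (Lift
the inverses of charts; conversely, compose plots with sections.) In
particular, surjective submersions are subductions.
\end{enumerate}

\begin{definition}[Diffeological \& Lie Groupoids]
A \textbf{diffeological groupoid} $\G$ is a groupoid whose objects $\G_0$ and
arrows $\G_1$ are diffeological spaces, with smooth structure maps. We write
$\src$ and $\trg$ for source and target, $1_x$ for units, and $gg'$ for the
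product when $\src(g)=\trg(g')$. We call $\G$ \textbf{Lie} if $\G_0$ is a
standard manifold, $\G_1$ is a manifold, and $\src$ and $\trg$ are submersions.
A Lie groupoid is \textbf{Hausdorff} or \textbf{second-countable} if $\G_1$ is.
All functors and natural transformations are assumed smooth.
\end{definition}

\section{The Anafunctor Bicategory}\label{s:ana}

This section recalls the notions that appear in the main theorem.

\begin{definition}[Weak Equivalence]
For a functor $\varphi\colon\G\to\H$, put
$P_\varphi:=\G_0\times_{\varphi,\trg}\H_1$ and define
\begin{align*}
\Psi_\varphi&\colon P_\varphi\to\H_0\colon (x,h)\mapsto\src(h),\\
\Phi_\varphi&\colon\G_1\to\G_0\times_{\varphi,\Psi_\varphi}P_\varphi\colon
g\mapsto(\src(g),\trg(g),\varphi(g)).
\end{align*}
The codomain of $\Phi_\varphi$ is the space of triples $(x,x',h)$ with
$h\colon\varphi(x)\to\varphi(x')$. We call $\varphi$ \textbf{smoothly fully
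faithful} if $\Phi_\varphi$ is a diffeomorphism, and a \textbf{weak
equivalence} if in addition $\Psi_\varphi$ is a subduction.
\end{definition}

Smoothly fully faithful functors are closed under composition, since
\[
\Phi_{\psi\circ\varphi}^{-1}(x,x',k)
=\Phi_\varphi^{-1}\bigl(x,x',\Phi_\psi^{-1}(\varphi(x),\varphi(x'),k)\bigr).
\]
If $\varphi$ is smoothly fully faithful and $\varphi(x)=\varphi(x')$, we write
\[
e_\varphi(x,x'):=\Phi_\varphi^{-1}(x,x',1_{\varphi(x)})
\]
for the unique arrow $x\to x'$ that $\varphi$ sends to a unit. It is smooth in
$(x,x')$.

\begin{definition}[Anafunctors \& Transformations]\label{d:ana}
An \textbf{anafunctor} is a span $\ana{\G}{\varphi}{\K}{\psi}{\H}$ in which
$\varphi$ is a weak equivalence and $\varphi_0$ is a subduction. Identity
anafunctors have identity legs, and the composite with
$\ana{\H}{\chi}{\L}{\omega}{\H'}$ is the anafunctor
\begin{equation}\label{e:comp}
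\ana{\G}{\varphi\circ\pr_1}{\K\times_{\psi,\chi}\L}{\omega\circ\pr_2}{\H'},
\end{equation}
where the fibre product is taken on objects and on arrows.

A \textbf{transformation} from $\ana{\G}{\varphi}{\K}{\psi}{\H}$ to
$\ana{\G}{\varphi'}{\K'}{\psi'}{\H}$ is a natural transformation
$S\colon\psi\circ\pr_1\Rightarrow\psi'\circ\pr_2$ of functors on
$\K\times_{\varphi,\varphi'}\K'$. The identity transformation is
$\psi\circ e_\varphi$. The vertical composite of $S$ and $S'$ sends $(y,y'')$
to $S'(y',y'')S(y,y')$, for any $y'$ over the same point of $\G_0$.
\end{definition}

These data form a bicategory $\DAna$, the localisation of diffeological
groupoids at weak equivalences. This is the construction of Bartels and Roberts
\cite{Ba,Ro12,Ro21} with subductions as covers; see also
\cite[Section 4]{Wat}. Beyond the existence of this bicategory, which the
statement of the main theorem presupposes, we use only Definition \ref{d:ana}.

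\begin{remark}\label{r:invertible}
Every transformation $S$ is invertible, with inverse
$(y',y)\mapsto S(y,y')^{-1}$. Indeed, naturality at the arrow
$(e_\varphi(y_1,y_2),1_{y'})$ gives
$S(y_2,y')^{-1}S(y_1,y')=\psi(e_\varphi(y_1,y_2))$, and the other composite is
symmetric.
\end{remark}

\section{Lie Groupoids}\label{s:lie}

We call a sub-bicategory \textbf{essentially full} if it contains every
$2$-cell between its $1$-cells, and every $1$-cell between its objects is
isomorphic to one of its own $1$-cells.

\begin{definition}[Lie Anafunctor]
A weak equivalence $\varphi$ between Lie groupoids is \textbf{Lie} if
$\Psi_\varphi$ is a submersion. By (F1) and (F2), $\Phi_\varphi$ is then a
diffeomorphism of manifolds, so this is the usual notion. An anafunctor
$\ana{\G}{\varphi}{\K}{\psi}{\H}$ is \textbf{Lie} if all three groupoids are
Lie, $\varphi$ is a Lie weak equivalence, and $\varphi_0$ is a surjective
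submersion. The bicategory $\LAna$ consists of Lie groupoids, Lie anafunctors
and transformations, with the operations defined as in $\DAna$.
\end{definition}

These conditions need only be checked on objects.

\begin{lemma}[Objects Suffice]\label{l:objects}
Let $\varphi\colon\K\to\G$ be a smoothly fully faithful functor from a
diffeological groupoid to a Lie groupoid. Suppose that $\K_0$ is a standard
manifold and $\varphi_0$ is a surjective submersion. Then $\K$ is Lie and
$\varphi$ is a Lie weak equivalence. If $\G$ is Hausdorff (resp.\
second-countable), so is $\K$.
\end{lemma}

\begin{proof}
By (F2), $P_\varphi$ is a manifold and $\Psi_\varphi=\src\circ\pr_2$ is a
composite of surjective submersions. The diffeomorphism $\Phi_\varphi$
identifies $\src\colon\K_1\to\K_0$ with
$\pr_1\colon\K_0\times_{\varphi,\Psi_\varphi}P_\varphi\to\K_0$. By (F2) again,
$\K_1$ is a manifold embedded in $\K_0\times\K_0\times\G_1$ and its source map
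is a submersion. So is its target map, by inversion. The embedding gives the
last claim.
\end{proof}

\begin{proposition}[Restriction to Local Sections]\label{p:restrict}
Every anafunctor $\ana{\G}{\varphi}{\K}{\psi}{\H}$ between Lie groupoids admits
a transformation to a Lie anafunctor of the form
$\ana{\G}{\varphi\circ\iota}{\K'}{\psi\circ\iota}{\H}$, where
$\iota\colon\K'\to\K$ is smoothly fully faithful.
\end{proposition}

\begin{proof}
By (F3), there is a countable open cover $\{U_i\}$ of $\G_0$ with a section of
$\varphi_0$ over each $U_i$. Together these give a smooth map
$\sigma\colon M\to\K_0$ on the standard manifold $M:=\coprod_iU_i$, and
$\varphi_0\circ\sigma$ is the canonical surjective submersion $M\to\G_0$.

Let $\K'$ be the pullback of $\K$ by $\sigma$. Its object space is $M$, and its
arrows are the triples $(m,m',k)$ with $k\colon\sigma(m)\to\sigma(m')$. The
functor $\iota\colon(m,m',k)\mapsto k$ is smoothly fully faithful, as
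$\Phi_\iota$ is the identity. Hence Lemma \ref{l:objects} applies to
$\varphi\circ\iota$, and the new span is a Lie anafunctor.

For an object $(y,m)$ of $\K\times_{\varphi,\varphi\circ\iota}\K'$, let
$E(y,m):=e_\varphi(y,\sigma(m))$. Given an arrow
$(k,k')\colon(y_1,m_1)\to(y_2,m_2)$, the arrows $E(y_2,m_2)\,k$ and
$\iota(k')\,E(y_1,m_1)$ both run from $y_1$ to $\sigma(m_2)$, and $\varphi$
sends both to $\varphi(k)$. They are therefore equal. So $E$ is a smooth
natural transformation $\pr_1\Rightarrow\iota\circ\pr_2$, and $S:=\psi\circ E$
is the required transformation.
\end{proof}

\begin{theorem}[Essential Fullness]\label{t:main}
$\LAna$ is an essentially full sub-bicategory of $\DAna$. Restricting to the
Lie groupoids that are Hausdorff, or second-countable, or both, gives in each
case an essentially full sub-bicategory of $\LAna$ and of $\DAna$.
\end{theorem}

\begin{proof}
Identity anafunctors of Lie groupoids are Lie. In the composite \eqref{e:comp}
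of two Lie anafunctors, $\K_0\times_{\psi,\chi}\L_0$ is a standard manifold and
$\varphi_0\circ\pr_1$ is a surjective submersion, by (F2). So the composite is
Lie by Lemma \ref{l:objects}. By (F1) and (F2), transformations between Lie
anafunctors are the same in the two settings. Thus $\LAna$ is a sub-bicategory
containing all $2$-cells between its $1$-cells. It is essentially full by
Proposition \ref{p:restrict} and Remark \ref{r:invertible}.

By Lemma \ref{l:objects}, the middle groupoid of a Lie anafunctor is Hausdorff
(resp.\ second-countable) whenever the domain is. So each restricted
bicategory contains all Lie anafunctors between its objects, and the second
statement follows from the first.
\end{proof}

\section{Diffeological Bibundles}\label{s:bibundles}

For bibundles no replacement is needed: the given one is already Lie. We follow
the definitions of \cite{vdS}.

\begin{definition}[Principal Bundles \& Bibundles]
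Let $\H$ act smoothly on the right of a diffeological space $X$ with anchor
$a\colon X\to\H_0$, so that $xh$ is defined when $a(x)=\trg(h)$. An invariant
subduction $p\colon X\to B$ is a \textbf{principal $\H$-bundle} if
\[
X\times_{a,\trg}\H_1\to X\times_{p,p}X\colon(x,h)\mapsto(x,xh)
\]
is a diffeomorphism. Equivalently, any $x,x'$ in one fibre satisfy
$x'=x\,d(x,x')$ for a unique arrow $d(x,x')$, and the \textbf{division map} $d$
is smooth. Left actions are turned into right actions by inversion.

A \textbf{$(\G,\H)$-bibundle} is a space $X$ with commuting left $\G$- and
right $\H$-actions, whose anchors $l\colon X\to\G_0$ and $r\colon X\to\H_0$ are
each invariant under the other action. It is \textbf{right principal} if $l$ is
a principal $\H$-bundle, and \textbf{biprincipal} if also $r$ is a principal
$\G$-bundle.
\end{definition}

For Lie groupoids, the corresponding \textbf{Lie} notions require in addition
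that $X$ be a manifold and that the principal projections be submersions. By
(F1) and (F2), the actions and division maps are then smooth in the usual
sense.

\begin{lemma}[Principal Bundles over Manifolds]\label{l:bundle}
Let $\H$ be a Lie groupoid and $p\colon X\to B$ a diffeological principal
$\H$-bundle over a manifold. Then $X$ is a manifold and $p$ is a surjective
submersion. If $B$ and $\H_1$ are both Hausdorff (resp.\ second-countable), so
is $X$.
\end{lemma}

\begin{proof}
By (F3), $B$ is covered by open sets $U$ carrying sections
$\sigma\colon U\to X$. The map
\[
\theta\colon U\times_{a\circ\sigma,\trg}\H_1\to p^{-1}(U)\colon
(u,h)\mapsto\sigma(u)h
\]
is a diffeomorphism, with inverse
$x\mapsto\bigl(p(x),d(\sigma(p(x)),x)\bigr)$. By (F2), its domain is a manifold
and $p\circ\theta=\pr_1$ is a submersion.

The transition maps between the various $\theta$ are defined on open sets and
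are smooth by (F1). So they give $X$ a manifold structure for which $p$ is a
submersion. This structure induces the original diffeology: for either one, a
parametrisation $q$ is a plot exactly when $p\circ q$ is smooth and $q$
restricts to a plot of $p^{-1}(U)$ on each open set $(p\circ q)^{-1}(U)$.

Finally, each open set $p^{-1}(U)$ embeds in $B\times\H_1$. In the Hausdorff
case this separates points in the same fibre, and $p$ separates the others. In
the second-countable case, countably many $U$ cover $B$.
\end{proof}

We can now answer van der Schaaf's question.

\begin{theorem}[Bibundles between Lie Groupoids]\label{t:bibundle}
Every right principal (resp.\ biprincipal) diffeological bibundle $X$ between
Lie groupoids $\G$ and $\H$ is a right principal (resp.\ biprincipal) Lie
bibundle. If $\H$ is Hausdorff (resp.\ second-countable), so is $X$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{l:bundle} to $l$, and in the biprincipal case also to $r$. The
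two manifold structures agree by (F1).
\end{proof}

Some hypothesis is needed in the last sentence of the theorem, since the
identity bibundle of $\H$ is $\H_1$.

\section{Further Applications \& Examples}\label{s:apps}

\subsection{Morita Equivalence via Anafunctors}

A \textbf{Morita equivalence} is an anafunctor whose right leg is also a weak
equivalence. To treat that leg, we apply Lemma \ref{l:bundle} to the usual
bibundle of a functor (compare \cite[Lemma 6.7]{Wat}).

\begin{proposition}[Weak Equivalences are Lie]\label{p:we}
Every weak equivalence $\varphi\colon\G\to\H$ between Lie groupoids is Lie.
\end{proposition}

\begin{proof}
Let $\G$ act on $P_\varphi$ with anchor $\pr_1$ by
$(x,h)g:=(\src(g),\varphi(g)^{-1}h)$. The subduction $\Psi_\varphi$ is
invariant. For two points in one of its fibres, $(x,h)g=(x',h')$ holds if and
only if $g=\Phi_\varphi^{-1}(x',x,h(h')^{-1})$. Thus $\Psi_\varphi$ is a
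principal $\G$-bundle over $\H_0$, and so is a submersion by Lemma
\ref{l:bundle}.
\end{proof}

\begin{corollary}[Morita Equivalences are Lie]\label{c:morita}
Every Morita equivalence $\ana{\G}{\varphi}{\K}{\psi}{\H}$ between Lie
groupoids admits an invertible transformation to a Lie anafunctor both of whose
legs are Lie weak equivalences. Hence two Lie groupoids are diffeologically
Morita equivalent if and only if they are Morita equivalent in the Lie sense.
\end{corollary}

\begin{proof}
Take $\iota$, $M$, $\sigma$ and $S$ from the proof of Proposition
\ref{p:restrict}. The functor $\psi\circ\iota$ is smoothly fully faithful, so
by Proposition \ref{p:we} we need only show that $\Psi_{\psi\circ\iota}$ is a
subduction. A plot $u\mapsto z_u$ of $\H_0$ lifts locally against $\Psi_\psi$
to a plot $u\mapsto(y_u,h_u)$. In turn, $u\mapsto\varphi(y_u)$ lifts locally
against $\varphi_0\circ\sigma$ to a plot $u\mapsto m_u$ of $M$. Then
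$u\mapsto(m_u,S(y_u,m_u)h_u)$ is a local lift of $u\mapsto z_u$ against
$\Psi_{\psi\circ\iota}$.
\end{proof}

\subsection{Subductive Versus Submersive}

The second half of \cite[Proposition 5.6]{Wat}, deduced there from
Lemma 5.5(2), asserts that a weak equivalence of Lie groupoids that is
subductive on objects is submersive on objects. This does not hold in general.

\begin{example}[Pair Groupoids]
The map $f\colon\RR^2\to\RR\colon(x,y)\mapsto xy$ has the section
$z\mapsto(z,1)$, so it is a subduction. It is not a submersion at the origin.
Let $\varphi$ be the functor it induces from the pair groupoid of $\RR^2$ to
that of $\RR$. Then $\Phi_\varphi$ is a diffeomorphism, and $\Psi_\varphi$ is
the projection $\RR^2\times\RR\to\RR$. So $\varphi$ is a weak equivalence of
Lie groupoids with $\varphi_0=f$.
\end{example}

Thus the restriction in Proposition \ref{p:restrict} can be necessary even when
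$\K$ is already Lie. The example does not affect the main results of
\cite{Wat}, whose proofs above make no use of this assertion.

\begin{thebibliography}{MM03}

\bibitem[Ba06]{Ba}
Toby Bartels, \emph{Higher gauge theory I: 2-bundles}, Ph.D. thesis, University
of California, Riverside, 2006, arXiv:math/0410328.

\bibitem[BFW13]{BFW}
Christian Blohmann, Marco Cezar Barbosa Fernandes, and Alan Weinstein,
\emph{Groupoid symmetry and constraints in general relativity}, Commun.
Contemp. Math. \textbf{15} (2013).

\bibitem[GZ19]{GZ}
Alfonso Garmendia and Marco Zambon, \emph{Hausdorff Morita equivalence of
singular foliations}, Ann. Global Anal. Geom. \textbf{55} (2019).

\bibitem[IZ13]{IZ}
Patrick Iglesias-Zemmour, \emph{Diffeology}, Math. Surveys Monogr. 185, Amer.
Math. Soc., 2013.

\bibitem[MM03]{MM03}
Ieke Moerdijk and Janez Mr\v{c}un, \emph{Introduction to Foliations and Lie
Groupoids}, Cambridge Stud. Adv. Math. 91, Cambridge Univ. Press, 2003.

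\bibitem[MM05]{MM05}
Ieke Moerdijk and Janez Mr\v{c}un, \emph{Lie groupoids, sheaves and
cohomology}, in: Poisson Geometry, Deformation Quantisation and Group
Representations, London Math. Soc. Lecture Note Ser. 323, Cambridge Univ.
Press, 2005.

\bibitem[Ro12]{Ro12}
David Michael Roberts, \emph{Internal categories, anafunctors and
localisations}, Theory Appl. Categ. \textbf{26} (2012), arXiv:1101.2363.

\bibitem[Ro21]{Ro21}
David Michael Roberts, \emph{The elementary construction of formal
anafunctors}, Categ. Gen. Algebr. Struct. Appl. \textbf{15} (2021),
arXiv:1808.04552.

\bibitem[RV18]{RV}
David Michael Roberts and Raymond F. Vozzo, \emph{Smooth loop stacks of
differentiable stacks and gerbes}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg.
\textbf{59} (2018), arXiv:1602.07973.

\bibitem[vdS21]{vdS}
Nesta van der Schaaf, \emph{Diffeological Morita equivalence}, Cah. Topol.
G\'eom. Diff\'er. Cat\'eg. \textbf{62} (2021), arXiv:2007.09901.

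\bibitem[Wal12]{Wal12}
Konrad Waldorf, \emph{Transgression to loop spaces and its inverse, I:
Diffeological bundles and fusion maps}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg.
\textbf{53} (2012), arXiv:0911.3212.

\bibitem[Wal24]{Wal24}
Konrad Waldorf, \emph{Internal geometry and functors between sites}, 2024,
arXiv:2408.04989.

\bibitem[Wat22]{Wat}
Jordan Watts, \emph{The bicategory of Lie groupoids within diffeological
groupoids}, arXiv:2206.12730. Statement numbers refer to the arXiv version with
this title.

\end{thebibliography}

\end{document}
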